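\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcounter{fact}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{lemma}[fact]{Lemma}
\DeclareMathOperator{\M}{M}

\title{Tiling Ratios for Dented Hexagons by a Single Local Move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Condon's formula for how the number of lozenge tilings of a hexagon with dents on two sides depends on its width. One reversible local move and an induction take the place of the graphical condensation and the determinants in earlier proofs.
\end{abstract}

\section{Introduction}

Draw the \emph{triangular lattice} with one family of lines horizontal, so that each unit triangle points up or down. Two unit triangles with a common edge form a \emph{lozenge}. A \emph{tiling} of a region is a partition of its unit triangles into lozenges. We write $\M(R)$ for the number of tilings of $R$, and call $R$ \emph{tileable} if $\M(R)>0$. By MacMahon's theorem \cite{Ma}, the hexagon with sides $a,b,c,a,b,c$ has
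\begin{equation}\label{eq:P}
P(a,b,c):=\prod_{i=1}^{c}\frac{(a+i)_b}{(i)_b}=\prod_{s=1}^{b}\frac{(a+s)_c}{(s)_c}
\end{equation}
tilings, where $(y)_r=y(y+1)\cdots(y+r-1)$. Both products equal $\prod_{i,s}\frac{a+i+s-1}{i+s-1}$. We use \eqref{eq:P} only as notation.

Now take nonnegative integers $a,b,c,t$ and the hexagon whose sides, read clockwise from the north, have lengths $a,\,b+t,\,c,\,a+t,\,b,\,c+t$. Number the up-pointing triangles along its northeast side, and those along its northwest side, from the top. Delete the triangles numbered $u_1<\dots<u_m$ on the northeast side and $v_1<\dots<v_n$ on the northwest side. These are the \emph{dents}, and what remains is the \emph{dented hexagon} $H_{a,b,c,t,\vec u,\vec v}$. It is defined unless $a=0$ and $u_1=v_1=1$, when two dents would coincide. The undented hexagon has $t$ more up-pointing than down-pointing triangles, so a tiling requires $t=m+n$. We assume this throughout, and set
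\[
\underline{u_i}=b+n+i-u_i,\qquad \underline{v_j}=c+m+j-v_j .
\]
Only $a$ will vary, so we abbreviate the region to $H_a$.

Condon \cite{Co} showed that $\M(H_a)/\M(H_0)$ is a product of linear factors in $a$. His proof combines a tileability criterion, a determinant showing that $\M(H_a)$ is a polynomial, and two inductions by Kuo's condensation \cite{Ku}. Lai \cite{La} independently found a weighted version for trapezoids, also by condensation. The simplest earlier proof we know is Fulmek's \cite{Fu1,Fu2}. He writes the number of tilings as a determinant by the Lindstr\"om--Gessel--Viennot theorem \cite{Li,GV}, evaluates the entries, and takes factors out of the rows and columns.

The proof given here starts from the same paths of lozenges as Fulmek's, but needs no determinant, no cancellation between intersecting paths, and no formula for the number of paths. It quotes no theorem. We mark one lozenge in a tiling and push the mark westward until it leaves the region, moving a dent up one row. Each linear factor in Condon's formula then counts the distances that the mark could have travelled. The simplification lies in the tools required: Fulmek's computation is also brief once the Lindstr\"om--Gessel--Viennot theorem is granted, and it covers Lai's weights, which we do not treat. Section~\ref{sec:final} describes related ideas from the theory of tableaux and Schubert polynomials.

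\section{Further Background}

We use the standard encoding of tilings by paths of lozenges (see, for example, \cite{CEKZ}), in the language of walkers. Put $k=b+n$, and define two increasing vectors, neither depending on $a$:
\begin{equation}\label{eq:wx}
\begin{aligned}
\{w_1<\dots<w_k\}&=\{1,\dots,b+t\}\setminus\{u_1,\dots,u_m\},\\
(x^H_1,\dots,x^H_k)&=(v_1,\dots,v_n,\ c+t+1,\dots,c+t+b).
\end{aligned}
\end{equation}

Place $k$ walkers on the sites $0,1,2,\dots$, with walker $i$ at site $a+w_i$ at time $0$. Step $q$ leads from time $q-1$ to time $q$. At each step, each walker either \emph{waits} or \emph{moves} down one site. Two walkers may never occupy the same site at the same time, and a walker that reaches site $0$ leaves. For $x\in\mathbb Z^k$, an \emph{$x$-walk} is such a history in which walker $i$ reaches site $0$ at step $a+x_i$, for every $i$. Let $F_a(x)$ be the number of $x$-walks.

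In an $x$-walk, walker $i$ waits exactly $x_i-w_i$ times, and no walker overtakes another. Hence $F_a(x)=0$ unless $x$ is \emph{admissible}, meaning that $x_1<\dots<x_k$ and $x_i\ge w_i$ for all $i$. The total number of waits is
\[
d(x)=\sum_{i=1}^k(x_i-w_i).
\]

\begin{lemma}\label{lem:walks}
$\M(H_a)=F_a(x^H)$.
\end{lemma}

\begin{proof}
Prolong the northwest and northeast sides to the line of the south side. This adds two triangular corners and produces a trapezoid whose $r$th row has $a+r$ up-pointing triangles. Put dents at all $b$ new positions on the northwest side and all $c$ new positions on the northeast side. A down-pointing triangle between two consecutive dents has only one neighbor left, and the lozenges forced in this way act as a new, shorter line of consecutive dents. So both corners are filled by forced lozenges, and the number of tilings is unchanged. The northwest dents now lie in rows $x_i^H$, and the undented northeast positions in rows $w_i$.

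Let $(r,p)$ denote the northeast edge of the $p$th up-pointing triangle from the west in row $r$. A tiling pairs this triangle, unless it is a dent, with its western, southern or eastern neighbor. In the first two cases the lozenge leads from $(r,p)$ to its opposite edge, which is $(r,p-1)$ or $(r+1,p)$ respectively. These lozenges link into disjoint paths from the boundary edges $(w_i,a+w_i)$ to the dent edges $(x^H_j,1)$. (An edge of both kinds is a path of length zero.) Conversely, $k$ disjoint paths with these steps and ends stay in the trapezoid and avoid the dents. The triangles they miss pair up across the unused edges $(r,p)$, which gives back a unique tiling.

Read the edge $(r,p)$ as site $p$ at time $a+r-p$. Disjoint paths become walkers that start at the sites $a+w_i$ and never collide. The path ending at $(x^H_j,1)$ is at site $1$ at time $a+x^H_j-1$; give it a last move to site $0$. The walkers leave in order, so we obtain exactly the $x^H$-walks.
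\end{proof}

\section{Main Results}

The theorem to be proved is the main theorem of \cite{Co}.

\begin{theorem}[Condon]\label{thm:main}
If $H_a=H_{a,b,c,t,\vec u,\vec v}$ is tileable, then
\[
\M(H_a)=\M(H_0)\,P(a,b+n,c+m)
\prod_{i=1}^m\frac{(u_i)_{\underline{u_i}}}{(a+u_i)_{\underline{u_i}}}
\prod_{j=1}^n\frac{(v_j)_{\underline{v_j}}}{(a+v_j)_{\underline{v_j}}}.
\]
\end{theorem}

We deduce it from the following statement, in which each wait contributes one linear factor.

\begin{proposition}\label{prop:product}
For admissible $x$, let $Q_a(x)=\prod_{i=1}^k(a+w_i)_{x_i-w_i}$. Then $F_a(x)/Q_a(x)$ is the same for all $a\ge0$.
\end{proposition}

\section{Groundwork}

The proof rests on the fact that a wait can be postponed by one step in a reversible way. Let $e_i$ be the $i$th unit vector.

\begin{lemma}\label{lem:delay}
For admissible $x$,
\[
d(x)\,F_a(x)=\sum_{i=1}^k(a+x_i-1)\,F_a(x-e_i).
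\]
\end{lemma}

\begin{proof}
For $q\ge1$, let $E_q$ be the set of $x$-walks with one wait at step $q$ marked. Let $X_q$ be the set of $(x-e_i)$-walks if $q=a+x_i-1$, and let it be empty if there is no such $i$. In a member of $X_q$, walker $i$ reaches site $0$ at step $q$. We think of it as making a marked wait there at step $q+1$ before it leaves. This causes no collision, because the $x_j$ are distinct. We give a bijection
\[
E_q\longrightarrow E_{q+1}\sqcup X_q .
\]

\emph{Postponing.} Take a member of $E_q$, with the marked walker at site $z$ at time $q$. If this walker also waits at step $q+1$, transfer the mark to that wait.

Otherwise it waits and then moves. A walker directly below it at time $q$ must do the same, since it cannot have come from site $z$ and must make room at step $q+1$. The same is then true of the whole maximal run $z,z-1,\dots,y$ of sites occupied at time $q$. In particular $y\geq1$. Exchange the two steps of every walker in this run, and mark the new wait of the lowest one, as in Figure~\ref{fig:delay}. Only positions at time $q$ change, and site $y-1$ was empty, so there is no collision. The result lies in $E_{q+1}$ if $y>1$, and in $X_q$ if $y=1$.

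\emph{Advancing.} Take a member of $E_{q+1}\sqcup X_q$. If the marked walker also waits at step $q$, transfer the mark to that wait.

Otherwise it moves and then waits. A walker directly above it at time $q$ must do the same, since its site was occupied by the marked walker at time $q-1$ and its way is blocked at step $q+1$. The same is then true of the whole maximal run of occupied sites going up from the marked walker. Exchange the two steps of every walker in this run, and mark the new wait of the highest one. The site above the run was empty, so the result lies in $E_q$.

The two transfers undo each other. So do the two exchanges: each empties the site that the marked walker held at time $q$, so the other finds the same run. Therefore $|E_q|-|E_{q+1}|=|X_q|$. Since $E_q$ is empty for large $q$,
\[
d(x)F_a(x)=\sum_{q\ge1}|E_q|=\sum_{q\ge1}q\,|X_q|=\sum_{i=1}^k(a+x_i-1)F_a(x-e_i).\qedhere
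\]
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1.1cm,y=.65cm]
\foreach \s in {0,5}{
  \foreach \h in {0,1,2,3}{\draw[black!20] (\s,\h)--(\s+2,\h);}
  \foreach \j in {0,1,2}{\draw[black!20] (\s+\j,0)--(\s+\j,3);}
  \node[left] at (\s,3) {\footnotesize $z$};
  \node[left] at (\s,1) {\footnotesize $y$};
  \node[left] at (\s,0) {\footnotesize $y-1$};
  \node at (\s,-.6) {\footnotesize $q-1$};
  \node at (\s+1,-.6) {\footnotesize $q$};
  \node at (\s+2,-.6) {\footnotesize $q+1$};
}
\foreach \h in {1,2,3}{
  \draw[thick] (0,\h)--(1,\h)--(2,\h-1);
  \draw[thick] (5,\h)--(6,\h-1)--(7,\h-1);
}
\draw[line width=3pt,blue] (0,3)--(1,3);
\draw[line width=3pt,blue] (6,0)--(7,0);
\draw[<->,thick] (2.7,1.5)--(3.9,1.5);
\end{tikzpicture}
\end{center}
\caption{The exchange on a run of three walkers. Time runs to the right, and the marked wait is the heavy segment.}
\label{fig:delay}
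\end{figure}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Put $C_a(x)=F_a(x)/Q_a(x)$. If $d(x)=0$, then $x=w$, nobody waits, and $C_a(x)=1$. Whenever $x$ and $x-e_i$ are admissible, $Q_a(x)=(a+x_i-1)\,Q_a(x-e_i)$. Dividing Lemma~\ref{lem:delay} by $Q_a(x)$ therefore gives
\begin{equation}\label{eq:rec}
d(x)\,C_a(x)=\sum_{i:\ x-e_i\text{ admissible}}C_a(x-e_i).
\end{equation}
Neither $d(x)$ nor admissibility involves $a$. By induction on $d(x)$, neither does $C_a(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $H_a$ is tileable, $x^H$ is admissible. In particular $v_1=1$ implies $w_1=1$, so we cannot have $u_1=v_1=1$, and $H_0$ is defined. Lemma~\ref{lem:walks} and Proposition~\ref{prop:product} give
\begin{equation}\label{eq:ratio}
\M(H_a)=\M(H_0)\,\frac{Q_a(x^H)}{Q_0(x^H)}.
\end{equation}
It remains to change notation. Write $g(s)=(a+s-1)!$. By \eqref{eq:wx},
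\[
Q_a(x^H)=\prod_{i=1}^k\frac{g(x^H_i)}{g(w_i)}
=\prod_{i=1}^m g(u_i)\prod_{j=1}^n g(v_j)\cdot
\frac{\prod_{s=c+t+1}^{b+c+t}g(s)}{\prod_{s=1}^{b+t}g(s)}.
\]
We also have $(a+u_i)_{\underline{u_i}}=g(b+n+i)/g(u_i)$ and $(a+v_j)_{\underline{v_j}}=g(c+m+j)/g(v_j)$. Multiplying, and using $t=m+n$,
\[
Q_a(x^H)\prod_{i=1}^m(a+u_i)_{\underline{u_i}}\prod_{j=1}^n(a+v_j)_{\underline{v_j}}
=\frac{\prod_{s=c+m+1}^{b+c+t}g(s)}{\prod_{s=1}^{b+n}g(s)}
=\prod_{s=1}^{b+n}(a+s)_{c+m}.
\]
Divide this identity by its case $a=0$. The right side becomes $P(a,b+n,c+m)$ by \eqref{eq:P}, and substituting into \eqref{eq:ratio} gives the theorem.
\end{proof}

\section{Final Remarks}\label{sec:final}

The recurrence \eqref{eq:rec} also determines the constant. Let $f(x)$ count the ways to get from $x$ to $w$ through admissible vectors by lowering one coordinate by one at a time. These are the standard Young tableaux of a skew shape. Then \eqref{eq:rec} gives
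\begin{equation}\label{eq:explicit}
F_a(x)=\frac{f(x)}{d(x)!}\prod_{i=1}^k(a+w_i)_{x_i-w_i}.
\end{equation}
For example, $H_{a,3,2,4,(1,4),(3,4)}$ has $w=(2,3,5,6,7)$ and $x^H=(3,4,7,8,9)$. Here $d=8$ and $f=\binom82\cdot5=140$, so the number of tilings is
\[
\tfrac1{288}(a+2)(a+3)(a+5)(a+6)^2(a+7)^2(a+8).
\]

Formula \eqref{eq:explicit} is not new. In terms of tableaux it is Proposition~1.2 of Corteel and Kim \cite{CK}, who prove it with determinants. They also prove a related identity bijectively, using Krattenthaler's modified jeu de taquin \cite{Kr}. Sliding a marked entry out of a tableau in that manner is what suggested Lemma~\ref{lem:delay}. The idea of rearranging two consecutive steps within runs, while everything else stays fixed, goes back to Bender and Knuth \cite{BK}.

The recurrence in Lemma~\ref{lem:delay} is known in another setting as well. Through the description of Schubert polynomials of $321$-avoiding permutations in \cite{BJS}, it is a special case of the derivative formula of Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW}, with all variables set to $1$. They iterate that formula to prove Macdonald's reduced word identity, much as we iterate Lemma~\ref{lem:delay}. Dennin has given a bijective proof of their formula using marked crosses in pipe dreams (see the introduction of \cite{De}), and our move may be a special case of his construction. What this note contributes is the direct argument on walkers and its use to prove Condon's theorem.

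\end{document}
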